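\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[comma,authoryear]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathcal{D}}

\title{Exact richness conditions for group strategy-proofness\\ under stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when a stable matching rule that no single agent can manipulate is also immune to coalitions. \citet{mandal2023} proves this for marriage problems in which one side has unrestricted top pairs. We replace that hypothesis by a much weaker one, \emph{gap closing}, strengthen the conclusion, and allow contracts. For one-to-one markets with contracts, gap closing is the weakest possible condition on the admissible preferences of each agent of one side. A weaker version is exact for deferred acceptance. Without contracts, these conditions remain exact for single-peaked preferences, and we also identify the weakest condition that is preserved when preferences are added.
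\end{abstract}

\noindent\textbf{Keywords:} Two-sided matching; Stability; Group strategy-proofness; Domain richness; Matching with contracts

\noindent\textbf{JEL Classification:} C78; D47; D82

\section{Introduction}

A clearinghouse that matches two groups of agents, ``men'' and ``women'', usually aims at a stable outcome and at truthful reporting. The \emph{deferred acceptance (DA) rule} of \citet{gale1962} achieves the first aim and part of the second.
\begin{enumerate}[(a)]
\item Its outcome is always stable.
\item No coalition from the proposing side can make all its members better off by lying \citep{dubins1981}.
\end{enumerate}
The other side can gain by lying, and on the unrestricted domain every stable rule is manipulable \citep{roth1982}. Strategy-proofness for both sides thus needs a restricted domain, such as the top dominance domains of \citet{alcalde1994}.

On such domains, protection against individuals often brings protection against coalitions. \citet{akahoshi2014} shows that, when men's preferences are unrestricted, a stable and strategy-proof rule exists exactly when a stable and group strategy-proof one does. The strongest result of this kind that we know is Theorem 2 of \citet{mandal2023}: if one side has \emph{unrestricted top pairs}, every stable and strategy-proof rule is group strategy-proof. That hypothesis lets each agent of the side put any two partners in the first two places, accept any one partner alone, and reject everyone. It fails as soon as one agent is known to reject some partner, or known to prefer one partner to another. We ask whether it can be dropped and, if not, what should replace it.

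Our answer is a condition called \emph{gap closing}. Suppose that an admissible preference ranks $x$ above $y$, where $y$ is acceptable or is the outside option. Then some admissible preference must rank $y$ immediately below $x$, with nothing new above $x$. \emph{Inner gap closing} asks this only when $y$ is not the outside option. Neither condition requires any particular alternative to be ranked first, or even to be acceptable.

We work in one-to-one markets with contracts, which include the marriage problem. Under inner gap closing for men, the men-proposing DA rule is group strategy-proof whenever it is strategy-proof (Theorem \ref{thm:da}). It then resists even coalitions in which some women lie without gaining. Under gap closing for one side, the equivalence holds for all stable rules (Theorem \ref{thm:main}). Both conditions are exact (Theorem \ref{thm:exact}): \emph{every} set of preferences that violates the relevant condition yields a counterexample in which all men have that set, up to the names of the alternatives.

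One of the constructions behind Theorem \ref{thm:exact} uses several contracts between the same two agents. For the marriage problem we prove a slightly weaker necessary condition (Theorem \ref{thm:marriage}). It suffices to determine the weakest richness condition that is preserved when preferences are added (Corollary \ref{cor:monotone}), and to make gap closing exact among single-peaked sets (Corollary \ref{cor:sp}). The remaining case, which we leave open, is described in Section \ref{sec:discussion}. We also give a single-peaked market with four men and four women that has a stable and strategy-proof rule but no stable and group strategy-proof one (Example \ref{ex:sp}). \citet{mandal2025} has an earlier example, without outside options, of a stable and strategy-proof rule that a coalition can manipulate. On his domain, however, a DA rule is group strategy-proof.

From \citet{mandal2023} we take the plan of turning a joint manipulation into an individual one along a cycle of changed partners. His proof builds a new profile from scratch, which is where unrestricted top pairs enter. We instead run DA for the true and the false reports together, and shorten the men's lists one at a time. A counting argument shows that the two sets of reports never cease to disagree.

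Other equivalence results answer different questions. The application to matching in \citet{barbera2016} concerns the incentives of one side. So does the result of \citet{hirata2026}, who fix the institutions' choice functions. \citet{kuwahara2026} require group strategy-proofness for both sides on the unrestricted domain and measure how much stability is lost.

Section \ref{sec:prelim} sets up the model and Section \ref{sec:results} states the results. Section \ref{sec:sp} applies them to single-peaked preferences. Section \ref{sec:discussion} discusses arbitrary domains and what remains open. Proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions and notations}

The symbol $\emptyset$ stands for the \textbf{\textit{outside option}}. Given a finite set $Y$ of alternatives, $\mathbb{L}(Y\cup\{\emptyset\})$ is the set of strict linear orders, or \textbf{\textit{preferences}}, on $Y\cup\{\emptyset\}$. For a preference $P$, we write $x\mathrel{R}y$ if $x\mathrel{P}y$ or $x=y$, and we put $U(P,x)=\{z: z\mathrel{P}x\}$. An alternative $x$ is \textbf{\textit{acceptable}} if $x\mathrel{P}\emptyset$. The notation $P: x\,y\,\emptyset$ lists the acceptable alternatives from best to worst. For $K\subseteq Y$, $P|_{-K}$ is the order obtained from $P$ by deleting the elements of $K$.

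\subsection{Model}

A \textbf{\textit{market}} has finite disjoint sets $M$ of men and $W$ of women, with $A=M\cup W$, and a finite set $X$ of \textbf{\textit{contracts}}. Each contract names one man and one woman, and $X_a$ is the set of contracts naming $a$. The \textbf{\textit{marriage problem}} is the case of exactly one contract for each man and woman. There we identify a contract with the partner that it names.

Agent $a$ has a non-empty set $\mathcal{P}_a\subseteq\mathbb{L}(X_a\cup\{\emptyset\})$ of admissible preferences. The \textbf{\textit{domain}} is $\mathcal{P}_A=\prod_{a\in A}\mathcal{P}_a$, and its elements $P_A$ are \textbf{\textit{profiles}}. We write $P_{A'}$ and $P_{-A'}$ for the preferences of the agents inside and outside $A'\subseteq A$.

\subsection{Matching rules and their stability}

A \textbf{\textit{matching}} $\mu$ is a set of contracts naming each agent at most once. We write $\mu(a)$ for the contract of $a$, with $\mu(a)=\emptyset$ if $a$ is unmatched. At a given profile, $\mu$ is \textbf{\textit{individually rational}} if $\mu(a)\mathrel{R_a}\emptyset$ for all $a$. A contract $x$ between $m$ and $w$ \textbf{\textit{blocks}} $\mu$ if $x\mathrel{P_m}\mu(m)$ and $x\mathrel{P_w}\mu(w)$. An individually rational matching that no contract blocks is \textbf{\textit{stable}}. A \textbf{\textit{matching rule}} $\varphi$ assigns a matching to each profile in the domain, giving $\varphi_a(P_A)$ to agent $a$. It is stable if each of these matchings is stable at its profile.

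\subsection{Incentive properties of matching rules}

\begin{definition}
A non-empty coalition $A'\subseteq A$ \textbf{\textit{manipulates}} $\varphi$ at $P_A$ via admissible reports $\tilde P_{A'}$ if $\varphi_a(\tilde P_{A'},P_{-A'})\mathrel{P_a}\varphi_a(P_A)$ for all $a\in A'$. The rule is \textbf{\textit{strategy-proof}} if no single agent ever manipulates it, and \textbf{\textit{group strategy-proof}} if no coalition does.
\end{definition}

Both properties concern the agents of both sides, and a coalition may contain men and women.

\subsection{Deferred acceptance}

The \textbf{\textit{men-proposing DA (MPDA) rule}} $D^M$ proceeds in steps. In each step, every man with no contract on hold proposes his best acceptable contract not yet proposed, if there is one. Every woman holds the best acceptable contract proposed to her so far and rejects the others. When no man can propose, the contracts on hold form the outcome.

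We use the following facts, due to \citet{gale1962} and \citet{mcvitie1970} for the marriage problem and to \citet{hatfield2005} with contracts.

\begin{remark}\label{rem:facts}
At every profile $P_A$:
\begin{enumerate}[(a)]
\item $D^M(P_A)$ is stable, and among stable matchings it is the best for every man and the worst for every woman;
\item all stable matchings leave the same agents unmatched.
\end{enumerate}
\end{remark}

\section{Results}\label{sec:results}

\subsection{Structure of joint deviations from the MPDA rule}

Call admissible reports $\tilde P_{A'}$ an \textbf{\textit{agreeable deviation}} at $P_A$ if, under the MPDA rule, they make every man in $A'$ strictly better off and every woman in $A'$ weakly better off. Every manipulation is agreeable. The next result extends Theorem 1 and Propositions 1 and 2 of \citet{mandal2023} to agreeable deviations and to contracts.

\begin{proposition}\label{prop:structure}
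On any domain, let $\tilde P_{A'}$ be an agreeable deviation at $P_A$, and put $\mu=D^M(P_A)$ and $\nu=D^M(\tilde P_{A'},P_{-A'})$. Then
\begin{enumerate}[(a)]
\item $\mu(m)\mathrel{R_m}\nu(m)$ for all $m\in M$, and hence $A'\subseteq W$;
\item $\nu(w)\mathrel{R_w}\mu(w)$ for all $w\in W$;
\item $\mu$ and $\nu$ leave the same agents unmatched.
\end{enumerate}
\end{proposition}

\subsection{Equivalence under gap closing}

Let $\D\subseteq\mathbb{L}(Y\cup\{\emptyset\})$ be non-empty. A \textbf{\textit{gap}} is a triple $(P,x,y)$ with $P\in\D$ and $x\mathrel{P}y\mathrel{R}\emptyset$. It is \emph{inner} if $y\neq\emptyset$ and \emph{outer} if $y=\emptyset$.

\begin{definition}[Gap closing]
A preference $P'\in\D$ \textbf{\textit{closes}} the gap $(P,x,y)$ if it ranks $y$ immediately below $x$ and $U(P',x)\subseteq U(P,x)$. The set $\D$ satisfies \textbf{\textit{gap closing}} if every gap can be closed, and \textbf{\textit{inner gap closing}} if every inner gap can be closed.
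\end{definition}

For comparison, $\D$ has \emph{unrestricted top pairs} \citep{alva2017,mandal2023} if it satisfies all of the following.
\begin{enumerate}[(T1)]
\item For all distinct $x,y\in Y$, some $P\in\D$ begins with $x,y$.
\item For all $x\in Y$, some $P\in\D$ begins with $x,\emptyset$.
\item Some $P\in\D$ begins with $\emptyset$.
\end{enumerate}
Condition (T1) alone gives inner gap closing, and (T1) and (T2) give gap closing. Gap closing also holds in many cases where (T1) fails.
\begin{itemize}
\item The agent's ranking of the alternatives is known, and any subset of them may be the acceptable set.
\item More generally, $\D$ is arbitrary except that an acceptable alternative can always be struck out without reordering the other acceptable ones. This allows for lists of bounded length and for partners who are never acceptable.
\item The agent's first choice is known, and the rest of the preference is unrestricted.
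\end{itemize}

\begin{theorem}\label{thm:da}
Suppose that $\mathcal{P}_m$ satisfies inner gap closing for every man $m$. The following are equivalent.
\begin{enumerate}[(a)]
\item The MPDA rule is strategy-proof.
\item The MPDA rule is group strategy-proof.
\item No agreeable deviation changes the outcome of the MPDA rule.
\end{enumerate}
\end{theorem}

The women's admissible sets are arbitrary, and may differ from woman to woman. The theorem covers the classical model in which the outside option is always last, where (T2) and (T3) fail. Statement (c) cannot be extended to indifferent men. With women's preferences fixed and men's unrestricted, the MPDA rule is strategy-proof, yet a coalition of men can sometimes help one member without hurting another \citep{ergin2002}.

The next result contains Theorem 2 of \citet{mandal2023} as a special case.

\begin{theorem}\label{thm:main}
Suppose that the admissible set of every agent on one side satisfies gap closing. Then a stable matching rule is strategy-proof if and only if it is group strategy-proof. If that side is $M$, such a rule is the MPDA rule and has property (c) of Theorem \ref{thm:da}.
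\end{theorem}

\subsection{Necessity of gap closing}

Like unrestricted top pairs, gap closing is imposed on each agent separately and ignores the names of the alternatives. We now show that no weaker condition of this kind works.

Say that $\mathcal{P}_m$ is a \textbf{\textit{copy}} of $\D\subseteq\mathbb{L}(Y\cup\{\emptyset\})$ if $Y$ can be identified with a subset of $X_m$ so that contracts outside $Y$ are never acceptable to $m$, and the restrictions of his admissible preferences to $Y\cup\{\emptyset\}$ are exactly the members of $\D$. A \textbf{\textit{$\D$-market}} is a market with a domain in which every man's admissible set is a copy of $\D$. The identification may vary across men. Copies inherit both forms of gap closing.

\begin{theorem}\label{thm:exact}
Let $\D\subseteq\mathbb{L}(Y\cup\{\emptyset\})$ be non-empty.
\begin{enumerate}[(a)]
\item Strategy-proofness of the MPDA rule implies its group strategy-proofness in every $\D$-market if and only if $\D$ satisfies inner gap closing.
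\item Every stable and strategy-proof rule in every $\D$-market is group strategy-proof if and only if $\D$ satisfies gap closing.
\end{enumerate}
Moreover, if $\D$ violates inner gap closing, then for every $k\geq2$ there is a $\D$-market with $k$ men and $k$ women in which the MPDA rule is manipulable by $W$ and by no other coalition.
\end{theorem}

The last statement shows that, without richness, testing coalitions of bounded size is not enough.

\subsection{Necessity in the marriage problem}

It helps to describe failures of gap closing in another way.

\begin{definition}[Obstruction]\label{def:obs}
Let $K,E\subseteq Y$ with $E$ non-empty, $x\in Y$ and $y\in Y\cup\{\emptyset\}$. The tuple $(K,x,E,y)$ is an \textbf{\textit{obstruction}} for $\D$ if
\begin{enumerate}[(i)]
\item for some $P^*\in\D$, the order $P^*|_{-K}$ begins with $x$, followed by the elements of $E$, followed by $y$; and
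\item for no $P\in\D$ does $P|_{-K}$ begin with $x,y$.
\end{enumerate}
It is \emph{inner} if $y\neq\emptyset$ and \emph{outer} otherwise. Its \emph{width} is $|E|$.
\end{definition}

Gap closing is equivalent to the absence of obstructions, and inner gap closing to the absence of inner ones (Lemma \ref{lem:obs}).

\begin{theorem}\label{thm:marriage}
\leavevmode
\begin{enumerate}[(a)]
\item If $\D$ has an inner obstruction of width at most two, there is a marriage $\D$-market in which the MPDA rule is strategy-proof but not group strategy-proof.
\item If $\D$ has an outer obstruction, there is a marriage $\D$-market in which some stable rule is strategy-proof but not group strategy-proof.
\end{enumerate}
\end{theorem}

Unrestricted top pairs is preserved when preferences are added to $\D$, whereas gap closing need not be. Theorem \ref{thm:marriage} identifies the weakest condition that has this property.

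\begin{corollary}\label{cor:monotone}
Let $|Y|\geq4$, and consider all marriage $\D'$-markets with $\D\subseteq\D'\subseteq\mathbb{L}(Y\cup\{\emptyset\})$. Strategy-proofness implies group strategy-proofness in all of them
\begin{enumerate}[(a)]
\item for the MPDA rule if and only if $\D$ satisfies (T1);
\item for every stable rule if and only if $\D$ satisfies (T1) and (T2).
\end{enumerate}
\end{corollary}

\section{Application: Single-peaked preferences}\label{sec:sp}

Fix a linear order $\prec$ on $Y$. A preference is \textbf{\textit{single-peaked}} if, for every $j$, its $j$ best elements of $Y$ form an interval of $\prec$. The outside option may be ranked anywhere. For such preferences, contracts are not needed to make gap closing necessary.

\begin{corollary}\label{cor:sp}
If all members of $\D$ are single-peaked with respect to $\prec$, then parts (a) and (b) of Theorem \ref{thm:exact} remain true when only marriage $\D$-markets are considered.
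\end{corollary}

With at least three alternatives, the set of all single-peaked preferences violates inner gap closing, since an agent who moves away from the peak cannot jump over an alternative. The next example shows the consequence in a small market in which all men have the same admissible set.

\begin{example}\label{ex:sp}
There are four men and four women. Each man may have any preference that is single-peaked with respect to $w_1\prec w_2\prec w_3\prec w_4$. The women's admissible preferences are
\[
\begin{array}{lll}
P_{w_1}: m_2\,m_1\,\emptyset, & P_{w_2}: m_1\,m_4\,m_2\,\emptyset, & \tilde P_{w_2}: m_4\,\emptyset,\\[2pt]
P_{w_4}: m_3\,m_4\,\emptyset, & P_{w_3}: m_4\,m_1\,m_3\,\emptyset, & \tilde P_{w_3}: m_1\,\emptyset.
\end{array}
\]
They can be completed to single-peaked preferences for the order $m_2,m_1,m_4,m_3$.

Let the men's preferences be
\[
P_{m_1}: w_1\,w_2\,w_3\,\emptyset,\quad P_{m_2}: w_2\,w_1\,\emptyset,\quad P_{m_3}: w_3\,w_4\,\emptyset,\quad P_{m_4}: w_4\,w_3\,w_2\,\emptyset.
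\]
At $P_A$, the MPDA rule matches $m_i$ with $w_i$ for each $i$. If $w_2$ and $w_3$ report $\tilde P_{w_2}$ and $\tilde P_{w_3}$, they obtain $m_4$ and $m_1$, and both gain.

No single agent can manipulate at any profile. By Proposition \ref{prop:structure} and symmetry, it suffices to consider $w_2$. She must be matched when truthful, so her true preference is $P_{w_2}$ and she exchanges $m_2$ for $m_4$. The former partner of $m_4$ also gains, so she does not rank him first, and must be $w_4$. Then $w_4$ obtains $m_3$, whose former partner can only be $w_3$. Hence $w_3$ has the preference $P_{w_3}$. Since men do not gain, $m_4$ prefers $w_4$ to $w_2$, and by single-peakedness he prefers $w_3$ to $w_2$. So $m_4$ and $w_3$ block the new outcome at the reported profile, a contradiction.

The men can close all outer gaps, so the MPDA rule is the only stable and strategy-proof rule (Lemma \ref{lem:unique}). This domain therefore has no stable and group strategy-proof rule. It also shows that (T2) and (T3) together are not sufficient.\hfill$\Diamond$
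\end{example}

\section{Discussion: Arbitrary domains}\label{sec:discussion}

Part of the equivalence needs no richness at all. Whenever the MPDA rule is strategy-proof, any joint manipulation gives one of its members a reason to defect. This is in the spirit of the immunity to credible deviations of \citet{barbera2017}.

\begin{proposition}\label{prop:credible}
On any domain, suppose that the MPDA rule is strategy-proof and that $A'$ manipulates it at $P_A$ via $\tilde P_{A'}$. Then some member of $A'$ is strictly better off if she alone returns to her true preference.
\end{proposition}

Our necessity results have two limits. First, they concern conditions imposed agent by agent. A particular domain may violate gap closing and still satisfy the equivalence, for instance when every woman has just one admissible preference and the rule is the MPDA rule. Second, for the marriage problem we have not settled the sets $\D$ that have inner obstructions, but only of width three or more. By Theorem \ref{thm:exact}, each such set fails when contracts are allowed. We do not know which of them fail without contracts.

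\begin{appendices}

\section{Proof of Proposition \ref{prop:structure}}

The proof of (a) adapts the argument for the Blocking Lemma in \citet{gale1985}. The matching $\nu$ is individually rational at $P_A$, because agents outside $A'$ report truthfully and members of $A'$ do not lose. Also, at $P_A$, no contract between two agents outside $A'$ blocks $\nu$.

\paragraph{Proof of (a).} Suppose that the set $M^+$ of men who prefer $\nu$ to $\mu$ is non-empty. It contains all men in $A'$. Its members are matched under $\nu$; let $W^+$ be the set of their partners.

For $w\in W^+$, stability of $\mu$ gives $\mu(w)\mathrel{P_w}\nu(w)$. So $w\notin A'$, and $w$ is matched under $\mu$. Her partner under $\mu$ lies in $M^+$, for otherwise he is outside $A'$ and $\mu(w)$ blocks $\nu$. As $|W^+|=|M^+|$, the matching $\mu$ also matches $M^+$ onto $W^+$.

Consider the last step of DA at $P_A$ in which a man of $M^+$ proposes. He proposes $\mu(w)$ for some $w\in W^+$. The man of $\nu(w)$ belongs to $M^+$ and proposed $\nu(w)$ before his contract in $\mu$, so $\nu(w)$ was rejected in an earlier step. Since $\nu(w)$ is acceptable to $w$, she enters the step holding a contract $x$ with $x\mathrel{P_w}\nu(w)$, and she now rejects $x$. The man $m$ of $x$ is not in $M^+$, since he would otherwise propose again. So $m\notin A'$ and $x\mathrel{P_m}\mu(m)\mathrel{R_m}\nu(m)$. Thus $x$ blocks $\nu$, a contradiction.

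\paragraph{Proof of (b).} If $\mu(w)\mathrel{P_w}\nu(w)$, then $w\notin A'$ and $w$ is matched under $\mu$. By (a), her partner is outside $A'$ and prefers $\mu(w)$ to his outcome under $\nu$. So $\mu(w)$ blocks $\nu$, a contradiction.

\paragraph{Proof of (c).} By (a) and individual rationality, every man matched under $\nu$ is matched under $\mu$. By (b), every woman matched under $\mu$ is matched under $\nu$. Hence $|\nu|\leq|\mu|\leq|\nu|$, and both inclusions are equalities.\qed

\section{Proofs of Theorems \ref{thm:da} and \ref{thm:main}}

In Theorem \ref{thm:da}, (c) implies (b) and (b) implies (a) by definition. Suppose that (c) fails. By Proposition \ref{prop:structure}, the deviating coalition consists of women. Put $\tilde P_w=P_w$ for the other women. Then
\[
\mu=D^M(P_M,P_W)\quad\text{and}\quad\nu=D^M(P_M,\tilde P_W)
\]
are different, they match the same set $N$ of men, and $\nu(w)\mathrel{R_w}\mu(w)$ for all $w$. We shall find an admissible profile at which one woman manipulates.

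\subsection{A joint procedure}

The men outside $N$ keep their preferences $P_m$ throughout. Let $O_w$ consist of $\emptyset$ and of the contracts in $X_w$ that name a man outside $N$ and are acceptable to him.

Fix admissible preferences $Q_N$ for the men in $N$. A \emph{mixed profile} for $Q_N$ is a profile $Q_A$ in which the men in $N$ have $Q_N$, the other men have $P_m$, and $Q_w\in\{P_w,\tilde P_w\}$ for each woman. All mixed profiles are admissible.

In the \emph{joint procedure} for $Q_N$, the men in $N$ propose as in DA. The \emph{pool} of $w$ consists of $O_w$ and all contracts proposed to her so far. She holds a proposed contract if it is the best element of her pool under $P_w$ or under $\tilde P_w$, and rejects it otherwise. She may thus hold two contracts. Pools only grow, so rejections are final.

When no man can propose, let $C_w$ be the pool of $w$ and let $h_w$ be the number of contracts that she holds. For $m\in N$, let $\sigma(m)$ be his contract on hold, or $\emptyset$ if there is none. Call $w$ \emph{undecided} if $h_w\geq1$ and the best elements of $C_w$ under $P_w$ and $\tilde P_w$ differ.

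\begin{lemma}\label{lem:joint}
Let $\alpha$ be stable at a mixed profile $Q_A$ for $Q_N$, and suppose that it leaves all men outside $N$ unmatched. Then, at $Q_A$,
\begin{enumerate}[(a)]
\item each $m\in N$ weakly prefers $\sigma(m)$ to $\alpha(m)$;
\item each $w$ weakly prefers $\alpha(w)$ to every element of $C_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that some contract of $\alpha$ is rejected in the procedure. Take the first step in which this happens, and let $w$ reject $\alpha(w)$. Her pool then contains some $z$ with $z\mathrel{Q_w}\alpha(w)$, and $z\neq\emptyset$ by individual rationality. Let $m$ be the man of $z$. If $m\notin N$, he finds $z$ acceptable and is unmatched. If $m\in N$, he has proposed $z\neq\alpha(m)$, although $\alpha(m)$ was not rejected in an earlier step. In both cases he prefers $z$ to $\alpha(m)$, so $z$ blocks $\alpha$. This contradiction proves (a).

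By (a) and the definition of $O_w$, every contract in $C_w$ other than $\alpha(w)$ is preferred by its man to his outcome under $\alpha$. So (b) follows from stability.
\end{proof}

Call $Q_N$ \emph{critical} if its joint procedure has the following properties.
\begin{enumerate}[(C1)]
\item Under $Q_m$, each $m\in N$ finds $\nu(m)$ acceptable and weakly prefers $\sigma(m)$ to it.
\item Under both $P_w$ and $\tilde P_w$, each $w$ weakly prefers $\nu(w)$ to every element of $C_w$.
\item Some woman is undecided.
\end{enumerate}

\begin{lemma}\label{lem:start}
$P_N$ is critical.
\end{lemma}

\begin{proof}
Lemma \ref{lem:joint} applies to $\mu$ at $(P_M,P_W)$ and to $\nu$ at $(P_M,\tilde P_W)$. Together with $\nu(w)\mathrel{R_w}\mu(w)$, this gives (C1) and (C2).

Suppose that no woman is undecided. Then the contracts on hold form a matching $\sigma$, which has size $|N|$ by (C1). A woman matched under $\sigma$ prefers her contract to $\emptyset$ under both $P_w$ and $\tilde P_w$. By Lemma \ref{lem:joint}(b), she is matched under $\mu$ and $\nu$. These matchings also have size $|N|$, so every other woman is unmatched under both. For such a woman, the same lemma shows that $\emptyset$ is the best element of $C_w$ under both preferences.

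Thus $\sigma(w)$ is the best element of $C_w$ under both preferences, for every $w$. Each contract that a man prefers to his outcome under $\sigma$ lies in its woman's pool. So $\sigma$ is stable at both $(P_M,P_W)$ and $(P_M,\tilde P_W)$. Remark \ref{rem:facts}(a) and Lemma \ref{lem:joint}(a) now give $\mu=\sigma=\nu$, a contradiction.
\end{proof}

\subsection{Closing the gaps}

\begin{lemma}\label{lem:close}
There is a critical $Q_N$ such that, for each $m\in N$, either $\nu(m)=\sigma(m)$ or $Q_m$ ranks $\nu(m)$ immediately below $\sigma(m)$.
\end{lemma}

\begin{proof}
Choose a critical $Q_N$ minimizing $\sum_{m\in N}|U(Q_m,\nu(m))|$. Suppose that some $m$ ranks a contract strictly between $\sigma(m)$ and $\nu(m)$. By (C1), $(Q_m,\sigma(m),\nu(m))$ is an inner gap. Replace $Q_m$ by an admissible preference that closes it. This lowers the sum, so it suffices to show that the new collection $Q'_N$ is critical. Primes refer to its joint procedure.

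No contract $\sigma(n)$, $n\in N$, is rejected in the new procedure. Indeed, consider the first step in which one is. Up to and including that step, each man $n$ has proposed only contracts that $Q'_n$ ranks weakly above $\sigma(n)$. All of these were proposed in the old procedure, because $U(Q'_n,\sigma(n))\subseteq U(Q_n,\sigma(n))$. So the current pool of each $w$ is contained in $C_w$. A contract that is best in $C_w$ under $P_w$ or $\tilde P_w$ is then best in the current pool under the same preference, and is not rejected.

It follows that $Q'_n$ ranks $\sigma'(n)$ weakly above $\sigma(n)$ for all $n\in N$, and that $C'_w\subseteq C_w$ for all $w$. This gives (C1) and (C2) for $Q'_N$. It also gives
\begin{equation}\label{eq:count}
\sum_{w\in W}h'_w=|N|=\sum_{w\in W}h_w .
\end{equation}

Suppose that no woman is undecided in the new procedure, so that $h'_w\leq1$ for all $w$. We claim that $h_w\geq h'_w$, with strict inequality if $w$ is undecided in the old procedure. This is clear if $h'_w=0$. If $h'_w=1$, the contract that she holds is better than every element of $O_w$ under both $P_w$ and $\tilde P_w$, and it belongs to $C_w$. The best elements of $C_w$ under the two preferences therefore lie outside $O_w$, and are held in the old procedure. So $h_w\geq1$, and $h_w=2$ if she is undecided. Since some woman is undecided in the old procedure, the claim contradicts \eqref{eq:count}. This proves (C3) for $Q'_N$.
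\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:da}}

Fix $Q_N$ as in Lemma \ref{lem:close}. Every contract that a man prefers to his outcome under $\nu$ now lies in its woman's pool. By (C1) and (C2), $\nu$ is stable at every mixed profile. By Remark \ref{rem:facts}(b), Lemma \ref{lem:joint} then applies to the MPDA outcome at every mixed profile $Q_A$. Combining it with Remark \ref{rem:facts}(a), we get
\begin{equation}\label{eq:two}
D^M_m(Q_A)\in\{\sigma(m),\nu(m)\}\quad\text{for all }m\in N.
\end{equation}

Let $V=\{w\in W: h_w\geq1\text{ and }\nu(w)\notin C_w\}$. If $\nu(w)\in C_w$, then by (C2) it is the best element of $C_w$ under both preferences, and $w$ holds no other contract. Hence $V$ contains every undecided woman, and every woman who holds a contract outside $\nu$.

For $w\in V$, we have $\nu(w)\neq\emptyset$, since $\emptyset\in C_w$. The man $n$ of $\nu(w)$ has not proposed it, so $\sigma(n)$ is a contract outside $\nu$. Let $g(w)$ be the woman who holds $\sigma(n)$. This defines a map $g:V\to V$.

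Iterate $g$ from an undecided woman, and consider the first woman to be repeated. Either she is the starting point, or she is the image of two different women and so holds two contracts. In both cases she is undecided and lies on a cycle of $g$. We thus obtain distinct women $w_1,\dots,w_k$ and distinct men $n_1,\dots,n_k$ in $N$, with $k\geq1$ and indices modulo $k$, such that
\begin{enumerate}[(i)]
\item $w_1$ is undecided;
\item $\sigma(n_i)$ is held by $w_i$, and $\nu(n_i)=\nu(w_{i+1})\notin C_{w_{i+1}}$.
\end{enumerate}

Choose a mixed profile $Q_A$ in which $\sigma(n_i)$ is the best element of $C_{w_i}$ under $Q_{w_i}$, for every $i$. Obtain a matching $\alpha$ from $\nu$ by replacing each $\nu(n_i)$ with $\sigma(n_i)$. At $Q_A$, every man weakly prefers $\alpha$ to $\nu$, and every woman weakly prefers $\alpha(w)$ to all of $C_w$. So $\alpha$ is stable at $Q_A$. By Remark \ref{rem:facts}(a) and \eqref{eq:two}, the MPDA rule gives $\sigma(n_1)$ to $n_1$, and hence to $w_1$.

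Now let $w_1$ report the other member of $\{P_{w_1},\tilde P_{w_1}\}$. The result is again a mixed profile. As she is undecided, $\sigma(n_1)$ is not the best element of her pool under this report. By Lemma \ref{lem:joint}(b), it is not part of the new outcome. By \eqref{eq:two}, $n_1$ receives $\nu(n_1)$. If $k>1$, this contract occupies $w_2$, so $n_2$ cannot receive $\sigma(n_2)$ and receives $\nu(n_2)$. Continuing around the cycle, $n_k$ receives $\nu(n_k)=\nu(w_1)$.

By (C2) and (ii), $\nu(w_1)\mathrel{Q_{w_1}}\sigma(n_1)$. So $w_1$ manipulates at $Q_A$, and (a) fails.\qed

\subsection{Proof of Theorem \ref{thm:main}}

The following lemma uses the truncation argument of \citet[Theorem 3]{alcalde1994} and \citet[Lemma C.1]{mandal2023}.

\begin{lemma}\label{lem:unique}
If every outer gap of every man's admissible set can be closed, then any stable and strategy-proof rule $\varphi$ equals $D^M$.
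\end{lemma}

\begin{proof}
Fix $P_A$ and $m$, and put $x=D^M_m(P_A)$. If $x=\emptyset$, then $\varphi_m(P_A)=\emptyset$ by Remark \ref{rem:facts}(b). Otherwise let $P'_m$ close the gap $(P_m,x,\emptyset)$. The matching $D^M(P_A)$ remains stable at $(P'_m,P_{-m})$, so $\varphi$ matches $m$ at that profile. Every contract acceptable under $P'_m$ is weakly better than $x$ under $P_m$. Strategy-proofness thus gives $\varphi_m(P_A)\mathrel{R_m}x$, and Remark \ref{rem:facts}(a) gives equality.
\end{proof}

By symmetry, we may assume that the side satisfying gap closing is $M$. Theorem \ref{thm:main} then follows from Lemma \ref{lem:unique} and Theorem \ref{thm:da}.\qed

\section{Proof of Theorem \ref{thm:exact}}

\begin{lemma}\label{lem:obs}
$\D$ has an inner (respectively, outer) gap that cannot be closed if and only if it has an inner (respectively, outer) obstruction.
\end{lemma}

\begin{proof}
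Given an obstruction $(K,x,E,y)$, a preference closing $(P^*,x,y)$ would violate Definition \ref{def:obs}(ii).

Conversely, suppose that $(P^*,x,y)$ cannot be closed. For this $x$ and $y$, choose such a $P^*$ with $K=U(P^*,x)$ as small as possible. The set $E$ of alternatives between $x$ and $y$ in $P^*$ is non-empty. Suppose that $P|_{-K}$ begins with $x,y$ for some $P\in\D$. Then $U(P,x)\subseteq K$. Since $P$ does not close $(P^*,x,y)$, it ranks some element of $K$ between $x$ and $y$, so the inclusion is strict. By minimality, some preference closes $(P,x,y)$. It also closes $(P^*,x,y)$, a contradiction. So $(K,x,E,y)$ is an obstruction.
\end{proof}

The ``if'' parts of Theorem \ref{thm:exact} follow from Theorems \ref{thm:da} and \ref{thm:main}. Outer obstructions are covered by Theorem \ref{thm:marriage}(b), which is proved independently below. It remains to prove the last statement of the theorem.

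Let $(K,x,E,y)$ be an inner obstruction, with $P^*$ as in Definition \ref{def:obs}, and put $B=Y\setminus(K\cup\{x,y\})$. Take men $m_i$ and women $w_i$, with indices modulo $k$. Man $m_i$ has one contract $z_i$ for each $z\in Y$, and his admissible set is the corresponding copy of $\D$. Contract $y_i$ is with $w_{i+1}$, and all his other contracts are with $w_i$. Put $B_i=\{z_i:z\in B\}$, in any fixed order. Woman $w_i$ has two admissible preferences,
\[
P_{w_i}: B_i\;y_{i-1}\;x_i\;\emptyset\qquad\text{and}\qquad\tilde P_{w_i}: y_{i-1}\;\emptyset .
\]

Let every man have the preference $P^*$. If the women report $P_W$, the MPDA outcome is $\{x_1,\dots,x_k\}$. If they report $\tilde P_W$, it is $\{y_1,\dots,y_k\}$. So $W$ manipulates.

Now consider any manipulation at any profile, changing the outcome from $\mu$ to $\nu$. By Proposition \ref{prop:structure}, the coalition consists of women who are matched under both. Some member $w_i$ misreports. She has at least two acceptable contracts, so her true preference is $P_{w_i}$, and
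\begin{equation}\label{eq:shift}
\mu(w_i)=x_i\quad\text{and}\quad\nu(w_i)=y_{i-1}.
\end{equation}

Suppose that \eqref{eq:shift} holds for $i$. Then $m_{i-1}$ is matched under $\mu$ by a contract other than $y_{i-1}$, hence with $w_{i-1}$. Her contract changes, so she strictly gains. Her new contract is not with $m_{i-1}$, so it is $y_{i-2}$. The only acceptable contract that she can rank below $y_{i-2}$ is $x_{i-1}$. Hence \eqref{eq:shift} holds for $i-1$, and therefore for all indices.

Consequently, every $w_i$ has the true preference $P_{w_i}$. Also, every $m_i$ prefers $x_i$ to $y_i$ and finds $y_i$ acceptable. By Definition \ref{def:obs}(ii), he ranks some contract of $B_i$ above $y_i$. If $w_i$ reported truthfully, this contract would block $\nu$ at the reported profile. So all women misreport, and the coalition is $W$.\qed

\section{Proofs of Theorem \ref{thm:marriage} and Corollaries \ref{cor:monotone} and \ref{cor:sp}}

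Both constructions include $|Y|$ \emph{idle} women, who find no man acceptable. They never affect stability, and we omit them when describing a man's preference. Unless stated otherwise, a woman has exactly one admissible preference.

\subsection{Proof of Theorem \ref{thm:marriage}(a)}

Let $(K,x,E,y)$ be an inner obstruction of least width, and put $k=2|E|\in\{2,4\}$. Indices are modulo $k$. For each $i$ there are men $g_i,n_i,h_i$ and women $t_i,u_i,v_i$. For each $z\in Y\setminus(K\cup E\cup\{x,y\})$ there is also a woman $z_i$ who accepts only $n_i$. Let $T_i$ be the set of women $t_j$ with $j-i$ even, so that $|T_i|=|E|$. The men's copies of $\D$ are defined as follows, with all remaining alternatives identified with idle women.
\[
\begin{array}{ll}
g_i: & x\mapsto t_i,\quad y\mapsto u_i;\\
n_i: & x\mapsto u_i,\quad y\mapsto v_i,\quad E\text{ onto }T_i,\quad z\mapsto z_i;\\
h_i: & x\mapsto v_i,\quad y\mapsto t_{i+1}.
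\end{array}
\]
The women's admissible preferences are
\[
P_{u_i}: g_i\,n_i\,\emptyset,\qquad P_{v_i}: n_i\,h_i\,\emptyset,\qquad P_{t_i}: n_i\,n_{i+2}\,h_{i-1}\,g_i\,\emptyset,\qquad\tilde P_{t_i}: h_{i-1}\,\emptyset,
\]
where $n_{i+2}$ is omitted if $k=2$.

Let all men have $P^*$. When each $t_i$ reports $P_{t_i}$, the MPDA rule matches $g_i,n_i,h_i$ with $t_i,u_i,v_i$. When each reports $\tilde P_{t_i}$, it matches them with $u_i,v_i,t_{i+1}$. So the women $t_i$ manipulate jointly.

Suppose that one agent manipulates at some profile, changing the outcome from $\mu$ to $\nu$. By Proposition \ref{prop:structure} and symmetry, we may assume that this agent is $t_1$, with true preference $P_{t_1}$, and that $\mu(t_1)=g_1$ and $\nu(t_1)=h_0$. The same agents are matched under $\mu$ and $\nu$, so the changed pairs form alternating cycles. Let $\Gamma$ be the set of agents on the cycle through $t_1$.

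Every woman in $\Gamma$ strictly gains and every man in $\Gamma$ strictly loses. In particular, each $t_i\in\Gamma$ has the true preference $P_{t_i}$. Each man in $\Gamma$ moves from a woman who accepts him but does not rank him first, to a woman who prefers him to another acceptable man. Hence $g_i$ can move only from $t_i$ to $u_i$, and $h_i$ only from $v_i$ to $t_{i+1}$. Man $n_i$ can move only from $u_i$ or, when $k=4$, from $t_{i+2}$.

\begin{claim}\label{claim:one}
If $n_i\in\Gamma$, then $\mu(n_i)=u_i$ and $t_i\in\Gamma$.
\end{claim}

\begin{proof}
If $\mu(n_i)=u_i$, then $\nu(u_i)=g_i$, so $\mu(g_i)=t_i$ and $t_i\in\Gamma$. Suppose instead that $k=4$ and $\mu(n_i)=t_{i+2}$. Then $\nu(t_{i+2})=n_{i+2}$. This man does not move from $u_{i+2}$, since that would require $\mu(g_{i+2})=t_{i+2}$. So he moves from $t_i$, whose new partner must be $n_i$. Then $\Gamma=\{t_i,t_{i+2},n_i,n_{i+2}\}$, contrary to $g_1\in\Gamma$.
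\end{proof}

\begin{claim}\label{claim:two}
If $h_i\in\Gamma$ and $i\neq1$, then $k=4$, $t_i\in\Gamma$ and $t_{i+2}\notin\Gamma$.
\end{claim}

\begin{proof}
Since $h_i$ leaves $v_i$, we have $\nu(v_i)=n_i$. By Claim \ref{claim:one}, $n_i$ moves from $u_i$ to $v_i$, and $t_i\in\Gamma$. By Definition \ref{def:obs}(ii), $n_i$ ranks above $v_i$ some non-idle woman other than $u_i$. She cannot be $t_i$ or one of the women $z_i$: these women report a preference with $n_i$ first, and would block $\nu$ with him. So $k=4$, and $t_{i+2}$ is the only such woman.

If $n_i$ ranked $t_{i+2}$ between $u_i$ and $v_i$, then $\D$ would have an inner obstruction of width one, contrary to our choice. So he prefers $t_{i+2}$ to $u_i=\mu(n_i)$. If $t_{i+2}\in\Gamma$, her partner under $\mu$ is neither her first choice nor her second choice $n_i$. She and $n_i$ would then block $\mu$. Hence $t_{i+2}\notin\Gamma$.
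\end{proof}

Since $h_0\in\Gamma$, Claim \ref{claim:two} gives $k=4$, $t_0\in\Gamma$ and $t_2\notin\Gamma$. By Claim \ref{claim:one}, $n_2\notin\Gamma$. Also $\nu(n_0)=v_0$. The new partner of $t_0$ is therefore $h_3$. Claim \ref{claim:two} with $i=3$ now gives $t_1\notin\Gamma$, a contradiction. So the MPDA rule is strategy-proof.\qed

\subsection{Proof of Theorem \ref{thm:marriage}(b)}

Let $(K,x,E,\emptyset)$ be an obstruction, let $e$ be the best element of $E$ under $P^*$, and put $n=|Y\setminus K|\geq2$. A \emph{block} consists of men $m_1,\dots,m_n$ and women $w_1,\dots,w_n$, with indices modulo $n$. The copy of $m_i$ identifies $K$ with idle women and $Y\setminus K$ with the women of the block, with $x\mapsto w_i$ and $e\mapsto w_{i+1}$. Woman $w_i$ accepts exactly the men of the block, in a fixed order in which $m_i$ is last.

Call a report of $m_i$ \emph{regular} if it begins with $w_i$. By Definition \ref{def:obs}(ii), its second element is then a woman $w_j$, and we say that $i$ \emph{points} to $j$. Define a rule $\psi$ on the block as follows. If all reports are regular and the pointers form exactly one cycle, each man on the cycle receives his second choice and every other man his first. At all other profiles, $\psi$ is the MPDA rule. The rule $\psi$ is stable, because a man $m_i$ who receives his second choice prefers only $w_i$, who prefers her partner to him.

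No man can manipulate $\psi$. Fix $i$ and the reports of the other men. Suppose that no report of $m_i$ makes all reports regular with $i$ on the only cycle. Then he always receives his MPDA partner, and Proposition \ref{prop:structure}(a) applies.

Otherwise the other reports are regular, and the pointers lead from every $j\neq i$ to $i$. We show that $m_i$ then always receives his best reported element of the fixed set $\{w_j:j\neq i\}\cup\{\emptyset\}$.
\begin{itemize}
\item If his report is regular, $i$ lies on the only cycle, and he receives his second choice.
\item If his report begins with $\emptyset$, he is unmatched.
\item If it begins with $w_j$, $j\neq i$, then $\psi$ is the MPDA rule. Give him $w_j$, give their second choices to the other men on the path from $j$ to $i$, and give the remaining men their first choices. This matching is stable, so the MPDA rule also gives him $w_j$.
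\end{itemize}
In either case, misreporting cannot help him.

Now take two blocks. In each, give $w_1$ a second admissible preference, which differs from her first only in the order of the unacceptable men of the other block. Apply $\psi$ to a block if the woman $w_1$ of the \emph{other} block reports her second preference, and apply the MPDA rule to it otherwise.\footnote{\citet[Section 5]{kuwahara2026} also let the reports in one block select the rule used in another, for a different purpose.} The resulting rule is stable. It is strategy-proof, because no man affects which rule is used in his block, and no woman affects the outcome in hers.

Let all men have $P^*$, so that $i$ points to $i+1$ in each block. Let the two women $w_1$ have their first preferences. When truthful, each receives $m_1$, her worst acceptable man. If both report their second preferences, each receives $m_n$. So they manipulate jointly.\qed

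\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:monotone}]
Conditions (T1) and (T2) pass to supersets, so sufficiency follows from Theorems \ref{thm:da} and \ref{thm:main}. If no member of $\D$ begins with $x,y$, for distinct $x,y\in Y$, add a preference that begins with $x,e,e',y$, where $e,e'\in Y$. This creates an inner obstruction of width two, with $K$ empty. If no member begins with $x,\emptyset$, add one that begins with $x,e,\emptyset$. This creates an outer obstruction. Now apply Theorem \ref{thm:marriage}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sp}]
By Lemma \ref{lem:obs} and Theorem \ref{thm:marriage}, it suffices to turn an inner obstruction $(K,x,E,y)$ into one of width one. Assume without loss of generality that $x\prec y$. If some element of $E$ lies between $x$ and $y$ in the order $\prec$, call it $e$. Otherwise all elements of $E$ precede $x$, because they belong to the interval $U(P^*,y)$, which contains $x$ but not $y$. In that case let $e$ be the one closest to $x$.

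Put $K'=(K\cup E)\setminus\{e\}$. Then $P^*|_{-K'}$ begins with $x,e,y$. Suppose that $P|_{-K'}$ begins with $x,y$ for some $P\in\D$. Then $U(P,y)\cup\{y\}$ is an interval containing $x$ and $y$ but not $e$. In the first case this is impossible. In the second, the interval contains no element of $E$, so $P|_{-K}$ begins with $x,y$, which is also impossible. Hence $(K',x,\{e\},y)$ is an obstruction.
\end{proof}

\section{Proof of Proposition \ref{prop:credible}}

We first note that a woman who changes her report without changing her own outcome leaves the whole matching unchanged. Indeed, the change and its reverse are both agreeable deviations, so by Proposition \ref{prop:structure}(a) every man has the same outcome at the two profiles.

Put $\nu=D^M(\tilde P_{A'},P_{-A'})$, and recall that $A'\subseteq W$. Suppose that no member gains by returning alone to the truth. By strategy-proofness, a member $w$ who does so receives exactly $\nu(w)$, and the matching remains $\nu$. So $\nu(w)\mathrel{R_w}\emptyset$, and no contract of $w$ blocks $\nu$ under $P_w$. This holds for every member, so $\nu$ is stable whichever members return to the truth.

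Let the members return one at a time. If the outcome is $\nu$ just before $w$ returns, then afterwards she receives at least $\nu(w)$, by strategy-proofness, and at most $\nu(w)$, by Remark \ref{rem:facts}(a). So the outcome remains $\nu$. In the end $D^M(P_A)=\nu$, contrary to the assumption that $A'$ manipulates.\qed

\end{appendices}

\end{document}
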